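# Peer Effects with Unrestricted Network Formation: Identification, Exact Inference, and a Sharp Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper considers the linear-in-means model when links may depend on the outcome disturbances in an arbitrary way. Each unit chooses its peers from a known set, the disturbances are independent with median zero, and the peer effect is nonnegative. We show that the peer effect is then point identified, with no model of link formation, no instrument for the links and no rank condition on the realized network. Identification comes from the frequency with which all residuals in a group have the same sign. For groups of sizes $n_g$, the minimax mean squared error is of exact order $(1+\sum_g2^{-n_g})^{-1}$. Uniformly consistent estimation is therefore possible if and only if $\sum_g2^{-n_g}$ diverges. For a single large spatial network with covariates and contextual effects, we construct an estimator that is $\sqrt n$-consistent uniformly over all formation processes, and confidence sets that are valid in finite samples and shrink at the same rate. Linear and quadratic moment conditions cannot achieve this: under some formation processes all of them hold at every value of the peer effect.

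## 1 Introduction

People choose their friends, often for reasons that also affect their outcomes. This is a central obstacle to measuring peer effects. Kuersteiner and Prucha (2018), henceforth KP, develop GMM estimators for network panel models that leave link formation unspecified. Their linear and quadratic moment conditions are valid however the network is generated. That these conditions identify the parameters, and that the sample moments converge, are high level assumptions of their theory. This leaves open whether peer effects can be learned when nothing is assumed about how links are chosen.

We answer this question for nonnegative peer effects in the social interaction model of KP's Section 2. As in their network formation example, links can only form within known choice sets, such as groups or geographic neighborhoods. Within these sets the network may be any random function of all disturbances, covariates and fixed effects. It may be strategic, and it may be determined jointly with the outcomes. There are three main results.

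1. With bounded choice sets in groups or in space, and under a condition on the covariates alone, all parameters are identified and estimable at rate $\sqrt n$, uniformly over formation processes. Inference is valid in finite samples (Theorems 2 and 3).
2. In the worst case, a group of size $k$ carries information of exact order $2^{-k}$ about the peer effect (Theorem 1). With $n$ units in groups of equal size, uniformly consistent estimation is possible exactly when $\log_2n-\log_2\log_2n-k\to\infty$.
3. The entire class of linear and quadratic moments can fail to identify the peer effect in designs where our estimator is $\sqrt n$-consistent (Proposition 2).

Identification with exogenous networks is studied by Manski (1993) and Bramoullé, Djebbari and Fortin (2009). Hayes and Levin (2024) and Wang and Jadbabaie (2025) show that growing degrees can slow down estimation even in that case. For endogenous networks, Goldsmith-Pinkham and Imbens (2013), Qu and Lee (2015), Hsieh and Lee (2016), Johnsson and Moon (2021) and Auerbach (2022) model the formation process. The closest work, besides KP, uses instruments. Kelejian and Piras (2014) predict links from exogenous variables. Jochmans (2023) assumes that links not involving a unit are exogenous for that unit. Chan et al. (2026) use a second, randomized network. Each of these needs a relevance condition, which restricts link formation. We need none, but we rely on independence of the disturbances, so the assumptions are not nested.

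Shalizi and Thomas (2011) argue that homophily and contagion are generically confounded. Ver Steeg and Galstyan (2013) and Clark (2026) respond with bounds. Theorem 1 locates the group size at which the confounding becomes unavoidable in the linear-in-means model. To our knowledge, neither point identification for every formation process nor this threshold has been established before.

Several ingredients are borrowed. Excess comovement within groups is used as evidence of interaction by Glaeser, Sacerdote and Scheinkman (1996) and Graham (2008), who work with variances. Finite sample inference from residual signs appears in Coudin and Dufour (2009) and Chernozhukov, Hansen and Jansson (2009). Estimation by inverting a monotone statistic goes back to Hodges and Lehmann (1963). Sets with small boundary are a classical device, used for network inference by Leung (2023).

Section 2 treats groups without covariates. Section 3 presents the general model, and Section 4 concludes. Appendix A collects the remaining assumptions, Appendix B derives the bounds needed for connected networks, and Appendix C proves the results in the text.

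## 2 Example and Motivation

Suppose $n$ units are divided into known groups $g=1,\dots,R$ of sizes $n_g\ge2$. The choice set $N_i$ of unit $i$ consists of the other members of its group. We observe $y$ and the interaction matrix $M=(m_{ij})$, where
$$
y=\lambda_0My+\alpha_0\mathbf 1+u,\qquad 0\le\lambda_0\le\rho. \tag{1}
$$
Throughout, $\rho\in(0,1)$ and $L\ge3$ are fixed constants, $e_i$ is the $i$-th unit vector, and inequalities between vectors hold elementwise.

**Assumption 1.** The $u_i$ are independent and $P(u_i>0)=1/2$. Each $u_i$ has a density that is at most $L$ everywhere and at least $1/L$ on $[-1/L,1/L]$.

**Assumption 2.** The elements of $M$ are nonnegative, each row sums to one, and $m_{ij}=0$ unless $j\in N_i$.

We call such a matrix *admissible*. The joint distribution of $(u,M)$ is otherwise unrestricted. In particular, the links in one group may depend on the disturbances in all groups.

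The disturbances need not be identically distributed. If they are, the median restriction only normalizes $\alpha_0$. One application is random assignment to groups followed by free choice of friends, as in Carrell, Sacerdote and West (2013). Another is the two-period panel
$$
y_t=\lambda_0My_t+\alpha_t\mathbf 1+\mu+u_t,\qquad t=1,2.
$$
Differencing gives (1), and $u_{i2}-u_{i1}$ has median zero whenever the two shocks are exchangeable. Here the groups themselves may be selected on the fixed effects $\mu$.

### 2.1 Moment Conditions

For $\lambda\in[0,1)$ and $s\in\mathbb R$ define the residuals
$$
r(\lambda,s)=(I-\lambda M)(y-s\mathbf 1)=y-\lambda My-(1-\lambda)s\mathbf 1 .
$$
With $s_0=\alpha_0/(1-\lambda_0)$ we have $r(\lambda_0,s_0)=u$. Let $T^+(\lambda,s)$ be the number of groups whose residuals are all positive, and $T^-(\lambda,s)$ the number whose residuals are all negative. By Assumption 1,
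$$
E\,T^+(\lambda_0,s_0)=E\,T^-(\lambda_0,s_0)=\nu,\qquad \nu=\sum_{g=1}^R2^{-n_g}. \tag{2}
$$

These counts move in a known direction whatever the network. The matrix $(I-\lambda M)^{-1}=\sum_{j\ge0}\lambda^jM^j$ is nonnegative. Within a group, $(I-\lambda M)z>0$ therefore implies $z>0$ and $Mz>0$, and hence $(I-\lambda'M)z>0$ for every $\lambda'<\lambda$. This proves the first statement of the next lemma. The second is immediate.

**Lemma 1.** For every realization of $(y,M)$, both $T^+$ and $T^-$ are nonincreasing in $\lambda$. Moreover, $T^+$ is nonincreasing and $T^-$ is nondecreasing in $s$.

### 2.2 Identification

A unit whose potential peers have outcomes on both sides of $s_0$ can choose a peer average on either side. A unit whose potential peers all lie above $s_0$ has no such freedom. This makes the monotonicity strict in expectation, by a margin that no formation process can remove.

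**Proposition 1.** Under Assumptions 1 and 2, for all $\lambda\in[0,\rho]$ and $s\in\mathbb R$,
$$
\max_{\pm}\,\bigl|E\,T^\pm(\lambda,s)-\nu\bigr|\ \ge\ \frac{\nu\,|\lambda-\lambda_0|}{4L^2}.
$$

To eliminate the intercept, define
$$
T(\lambda)=\max_s\min\{T^+(\lambda,s),T^-(\lambda,s)\},\qquad
\hat\lambda=\sup\{\lambda\in[0,\rho]:T(\lambda)\ge\nu\},
$$
with $\sup\emptyset=0$. By Lemma 1, $T$ is nonincreasing and
$$
\min_\pm T^\pm(\lambda,s_0)\le T(\lambda)\le\max_\pm T^\pm(\lambda,s_0). \tag{3}
$$
Each of $T^\pm(\lambda_0,s_0)$ is a sum of independent Bernoulli variables with known means $2^{-n_g}$. Choose $a$ and $b$ so that such a sum is below $a$, and above $b$, each with probability at most $\epsilon/4$. By (3), the interval $\{\lambda:a\le T(\lambda)\le b\}$ covers $\lambda_0$ with probability at least $1-\epsilon$.

Let $\mathcal P$ be the set of all values $(\lambda_0,\alpha_0)$ and joint distributions of $(u,M)$ that satisfy (1) and Assumptions 1 and 2.

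**Theorem 1 (Minimax Rate).** There are constants $c,C>0$, depending only on $L$ and $\rho$, such that the following hold for all $R$ and all group sizes.

(i) For every element of $\mathcal P$ and every $\delta>0$,
$$
P(|\hat\lambda-\lambda_0|>\delta)\le4\exp\{-\nu\delta^2/(64L^4)\}.
$$

(ii) With the infimum taken over all estimators based on $(y,M)$,
$$
\frac{c}{1+\nu}\le\inf_{\tilde\lambda}\sup_{\mathcal P}E(\tilde\lambda-\lambda_0)^2\le\sup_{\mathcal P}E(\hat\lambda-\lambda_0)^2\le\frac{C}{1+\nu}.
$$
The lower bound holds even if it is known that $\alpha_0=0$, that $u\sim N(0,I)$, and that each unit has at most two (weighted) links.

In particular, $\lambda_0$ can be estimated consistently, uniformly over $\mathcal P$, if and only if $\nu\to\infty$.

For groups of equal size $k$ we have $\nu=n2^{-k}/k$, which gives the threshold stated in the introduction. Ten thousand groups of four give $\nu=625$. With groups of 25, more than thirty million groups are needed to reach $\nu=1$. At that group size, any guarantee of precision in a realistic sample must rest on additional information or restrictions.

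### 2.3 Network Formation

The lower bound uses a formation rule that keeps each peer average as close to zero as possible. Homophily leads to a similar conclusion with peer averages that vary substantially. Let $\tilde y\sim N(0,I)$, let $\psi(t)=\max\{-1,\min\{t,1\}\}$, and put $u_i=\tilde y_i-\lambda_0\psi(\tilde y_i)$ and $\alpha_0=0$. These disturbances are i.i.d. and symmetric.

In any group where $\tilde y$ has two elements above $1$ and two below $-1$, each unit can choose peers who resemble it, in the sense that $(M\tilde y)_i=\psi(\tilde y_i)$. In that group $y=\tilde y$, and the data do not depend on $\lambda_0$. The remaining event has probability exponentially small in the group size.

One might hope that the moments of Kelejian and Prucha (1998, 1999), on which KP build, suffice when the group size is fixed. The next result shows that they do not, even with exogenous covariates.

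**Proposition 2.** Let $y=\lambda_0My+\alpha_0\mathbf 1+X\beta_0+u$, where $u\sim N(0,I)$, $X$ is nonrandom and $|\alpha_0+x_i'\beta_0|\le L$. Let all groups have size $k\ge k_0$, where $k_0$ depends only on $L$ and $\rho$. There is an admissible formation process, independent across groups, such that $u(\lambda)=y-\lambda My-\alpha_0\mathbf 1-X\beta_0$ satisfies
$$
E[h'u(\lambda)]=0,\qquad E[u(\lambda)'Au(\lambda)]=0\qquad\text{for every }\lambda,
$$
for all nonrandom vectors $h$ and all nonrandom matrices $A$ with zero diagonal. If $\lambda_0=0$, each unit can be taken to have exactly one link.

This does not contradict the theorems of KP. It shows that their identification assumption can fail for every choice of instruments and weight matrices.

## 3 The General Model

### 3.1 Specification

We now allow for overlapping choice sets, covariates $x_i\in\mathbb R^p$ and contextual effects:
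$$
y=\lambda_0My+\alpha_0\mathbf 1+X\beta_0+MX\gamma_0+u. \tag{4}
$$
The parameter $\theta_0=(\lambda_0,\alpha_0,\beta_0',\gamma_0')'$ lies in
$$
\Theta=\{\theta:0\le\lambda\le\rho,\ |\alpha|,|\beta|,|\gamma|\le L\},
$$
where $|\cdot|$ is the Euclidean norm. Assumptions 1 and 2 are maintained, so both $My$ and $MX$ are endogenous.

We treat $X$ and the choice sets as nonrandom. Equivalently, all statements hold conditionally on them and on any fixed effects and common shocks. Equation (4) is the time difference of the panel model in KP's Section 2, with a time effect added.

The choice sets are nonempty and satisfy $i\notin N_i$, and $j\in N_i$ if and only if $i\in N_j$. They define the *choice graph*, with path distance $d(i,j)$, which is infinite between components. Assumption 3 in Appendix A requires that balls in this graph grow polynomially.

This covers both of KP's examples under their bound on the size of choice sets: groups, and units in Euclidean space that can link within a fixed distance. In the second case, every Euclidean ball with that diameter contains a bounded number of units, which gives polynomial growth. The choice graph and the realized network may both be connected.

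### 3.2 Estimator

Groups are now replaced by sets with a small boundary on which the covariates are nearly constant. Fix affinely independent points $\xi_0,\dots,\xi_p\in\mathbb R^p$ and a tolerance $\eta\in(0,1)$. For a set $B$ of units let $\partial B=\{j\in B:N_j\not\subset B\}$. A nonempty set $B$ is an *$\eta$-block* if
$$
|\partial B|\le\eta|B|,\qquad\text{and}\qquad |x_j-\xi_0|\le\eta\ \text{ whenever }d(j,B)\le1/\eta .
$$
Let $\mathcal B$ be a family of disjoint $\eta$-blocks. For $q,q'\in\{0,\dots,p\}$ let
$$
I_{qq'}=\{i:\ |x_i-\xi_q|\le\eta,\ \ |x_j-\xi_{q'}|\le\eta\text{ for all }j\in N_i\}.
$$
These sets are chosen from $X$ and the choice graph alone. Assumption 4 in Appendix A requires that the number of blocks and the sizes of the $I_{qq'}$ be at least $\pi n$ for some $\pi>0$, and that blocks have bounded size. It can be checked directly. By Lemma 2, it holds with probability tending to one for i.i.d. covariates. The tolerance $\eta$ does not shrink with $n$.

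With $r(\theta)=y-\lambda My-\alpha\mathbf 1-X\beta-MX\gamma$, define
$$
\begin{aligned}
\bar m_{qq'}(\theta)&=n^{-1/2}\sum_{i\in I_{qq'}}\bigl(1\{r_i(\theta)>0\}-\tfrac12\bigr),\\
\bar m_\pm(\theta)&=n^{-1/2}\sum_{B\in\mathcal B}\bigl(1\{\pm r_j(\theta)>0\text{ for all }j\in B\}-2^{-|B|}\bigr).
\end{aligned}
$$
Stack these $(p+1)^2+2$ moments in $\bar m(\theta)$ and put $Q(\theta)=\|\bar m(\theta)\|_\infty$. The estimator $\hat\theta$ is any measurable minimizer of $Q$ over $\Theta$. The minimum is attained because $Q$ takes finitely many values.

### 3.3 Consistency

Since link formation is unrestricted, $n^{-1/2}\bar m(\theta)$ need not have a limit when $\theta\ne\theta_0$. The usual consistency argument for extremum estimators is therefore unavailable. We instead bound the moments, realization by realization, by functions of $u$ that do not involve $M$.

**Theorem 2 (Identification and Rate).** There is $\eta_0>0$, depending only on $L$, $\rho$ and $\xi_0,\dots,\xi_p$, with the following property. Suppose Assumptions 1–4 hold with $\eta\le\eta_0$. Then there are $c_1,C_1>0$, depending only on these quantities and $\pi$, such that for every $n$, every $\theta_0\in\Theta$, every formation process and every $t>0$:

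(i) $E\bar m(\theta_0)=0$, and $\|E\bar m(\theta)\|_\infty\ge c_1\sqrt n\,|\theta-\theta_0|$ for all $\theta\in\Theta$.

(ii) With probability at least $1-C_1/t^2$,
$$
Q(\theta)\ge c_1\sqrt n\,|\theta-\theta_0|\quad\text{for all }\theta\in\Theta\text{ with }\sqrt n\,|\theta-\theta_0|\ge t .
$$

(iii) $P(\sqrt n\,|\hat\theta-\theta_0|\ge t)\le C_1/t^2$.

By (i), the distribution of $(y,M)$ determines $\theta_0$. There is no condition on the powers of $M$, and the case $\lambda_0\beta_0+\gamma_0=0$ is included. The constants deteriorate quickly as the choice sets grow. Theorem 1 shows that at least an exponential deterioration is unavoidable.

### 3.4 Distribution Theory

The variable $Q(\theta_0)$ is a known function of the signs of the $u_i$, which are independent fair coin tosses. Its $1-\epsilon$ quantile $q_\epsilon$ can thus be computed without observing $y$ or $M$. Let
$$
CS=\{\theta\in\Theta:Q(\theta)\le q_\epsilon\}.
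$$

**Theorem 3 (Inference).** Under Assumption 1, $P(\theta_0\in CS)\ge1-\epsilon$ for every $n$ and every formation process. Under the assumptions of Theorem 2 there is a constant $C_2$, depending on the same quantities as $C_1$, such that for $t\ge C_2/\sqrt\epsilon$,
$$
P\bigl(\sqrt n\,|\theta-\theta_0|<t\text{ for all }\theta\in CS\bigr)\ge1-C_1/t^2 .
$$

The choice of $\eta$ and of the blocks thus affects only power.

## 4 Conclusion

When shocks are independent and choice sets are small, no process of link formation can conceal or imitate a positive peer effect. The information that survives every such process lies in groups whose residuals share a sign, and counting those groups attains the minimax rate. This information halves, up to constants, with each additional group member.

The results do not cover negative peer effects, shocks that are correlated within choice sets, choice graphs of exponential growth, or fixed effects combined with networks that change over time. The lower bound in Theorem 1 uses weighted links, and the exact threshold for unweighted networks remains open.

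## A Appendix: Formal Assumptions

**Assumption 3.** For all $i$: (i) $|\{j:d(i,j)\le s\}|\le L(1+s)^L$ for all $s\ge0$; (ii) $|x_i|\le L$; (iii) $E\exp(|u_i|/L)\le L$.

**Assumption 4.** For a constant $\pi>0$, we have $|I_{qq'}|\ge\pi n$ for all $q,q'$, and $\mathcal B$ consists of at least $\pi n$ disjoint $\eta$-blocks, each with at most $1/\pi$ units.

Neither assumption is used in Section 2.

**Lemma 2.** Let Assumption 3(i) hold. Let the $x_i$ be i.i.d., independent of the choice graph, with a fixed distribution whose support contains $\xi_0,\dots,\xi_p$. For every $\eta\in(0,1)$ there is $\pi>0$ such that, with probability tending to one, Assumption 4 holds for some $\mathcal B$.

## B Appendix: Orthant Probabilities under Arbitrary Link Formation

Assumptions 1–3 are in force in this appendix. The letters $c$ and $C$ denote positive constants that depend only on $L$ and $\rho$ and may change from line to line.

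For a diagonal matrix $\Lambda$ with diagonal elements in $[0,\rho]$, let
$$
G_\Lambda=M(I-\Lambda M)^{-1}=\sum_{s\ge1}M(\Lambda M)^{s-1}.
$$
This matrix is nonnegative, with row sums at most $1/(1-\rho)$. Its $s$-th term connects only units at distance at most $s$. Hence, with $K_0=1/(\rho(1-\rho))$,
$$
\sum_{k:\,d(j,k)\ge s}(G_\Lambda)_{jk}\le K_0\rho^s,\qquad (G_\Lambda)_{jk}\le K_0\rho^{d(j,k)}. \tag{B.1}
$$
Write $G=G_{\lambda_0I}$ and $v=Gu$.

Let $\omega=\sqrt\rho$. By polynomial growth,
$$
\sum_k\omega^{d(j,k)}\le C,\qquad \sum_{j\in B}\sum_{k\notin B}\omega^{d(j,k)}\le C|\partial B|. \tag{B.2}
$$
The second bound follows from the first, because a shortest path from $j\in B$ to $k\notin B$ passes through some $l\in\partial B$, and then $d(j,k)=d(j,l)+d(l,k)$.

For $j\in B$, the contribution to $v_j$ of disturbances outside $B$ is at most
$$
b_j=K_0\sum_{k\notin B}\rho^{d(j,k)}|u_k|
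$$
in absolute value. Call an event *anchored at $B$* if it is a Boolean combination of inequalities $u_j>a+a'b_j$ with $j\in B$, at most two for each $j$, where $a,a'$ are nonrandom and $|a'|\le2$. Such events do not involve $M$.

**Lemma B.1.** If events $E_B$ are anchored at disjoint sets $B$, then $\operatorname{Var}(\sum_B1_{E_B})\le Cn$.

**Proof.** Let $D_kf$ be the change in $f(u)$ when $u_k$ is replaced by an independent copy $u_k^*$. The Efron–Stein inequality (Steele, 1986) states that $\operatorname{Var}f\le\frac12\sum_kE(D_kf)^2$.

For $k\notin B$, the threshold in an inequality for $u_j$ moves by at most $2K_0\rho^{d(j,k)}|u_k-u_k^*|$. Both thresholds are independent of $u_j$, whose density is bounded. The inequality thus changes its truth value with probability at most $C\rho^{d(j,k)}$. Therefore
$$
\|D_k1_{E_B}\|_2\le C\sum_{j\in B}\omega^{d(j,k)},
$$
and this is trivially true for $k\in B$ as well. Summing over the disjoint sets and using (B.2) gives $\|D_k\sum_B1_{E_B}\|_2\le C$ for each $k$. ∎

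The next proposition replaces Lemma 1 in connected networks. Shocks from outside $B$ can now destroy monotonicity. Their effect on the log probability is proportional to $|\partial B|$, whereas the identifying effect is proportional to $|B|$.

**Proposition 3.** There are $\varepsilon,c_0>0$, depending only on $L$ and $\rho$, with the following property. For every nonempty $B$ with $|\partial B|\le\varepsilon|B|$ and every $h\in(0,1]$, there are events $A(B,h)$ and $D(B,h)$, anchored at $B$, such that
$$
P(A(B,h))\ge2^{-|B|}(1+c_0h),\qquad P(D(B,h))\le2^{-|B|}(1-c_0h),
$$
and, for every admissible $M$ and every $\delta\in[h,2h]$:

(i) On $A(B,h)$, we have $u_j+\delta(v_j-\varepsilon)>0$ for all $j\in B$.

(ii) If $\lambda_0+\delta\le\rho$ and $u_j-\delta(v_j-\varepsilon)>0$ for all $j\in B$, then $D(B,h)$ occurs.

**Proof.** Let $\tau=1/(8L)$ and $K_1=1+1/(1-\rho)$, and take $\varepsilon\le\tau/(4K_1)$. The constants below do not depend on $\varepsilon$, which is fixed at the end.

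Choose a maximal set $J\subset B\setminus\partial B$ of *centers* at mutual distance at least 3. Every unit of $B\setminus\partial B$ is within distance 2 of $J$, so $|J|\ge c|B|$. The stars $\{i\}\cup N_i$, $i\in J$, are disjoint subsets of $B$ of bounded size.

*Step 1: the event $A$.* For $j\in B$ put $\sigma_j=2h(\varepsilon+b_j)$ and $z_j=u_j-\sigma_j$. Call a center $i$ *exceptional* if $-\tau h/2<z_i\le0$ and $z_k>\tau$ for all $k\in N_i$. Let $A=A(B,h)$ be the event that $z_j>0$ for every $j\in B$ that is not an exceptional center.

On $A$ we have $u\ge\zeta$ on $B$, where
$$
\zeta=\sum_{i\text{ exceptional}}\bigl(\tau\mathbf 1_{N_i}-\tfrac{\tau h}{2}e_i\bigr).
$$
Thus $v_j\ge(G\zeta)_j-b_j$ for $j\in B$. Symmetry of the choice graph gives $Me_i\le\mathbf 1_{N_i}$. Since $G=M+\lambda_0GM$,
$$
Ge_i\le\mathbf 1_{N_i}+G\mathbf 1_{N_i},\qquad G\mathbf 1_{N_i}\ge M\mathbf 1_{N_i}\ge e_i .
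$$
It follows that
$$
G\zeta\ge\frac\tau2\sum_{i\text{ exceptional}}(e_i-\mathbf 1_{N_i}).
$$
Now $u_j+\delta(v_j-\varepsilon)\ge z_j+\delta(G\zeta)_j$. At an exceptional center the right side exceeds $-\tau h/2+\delta\tau/2\ge0$. At a neighbor of such a center it exceeds $\tau-\delta\tau/2\ge0$. Elsewhere in $B$ it is at least $z_j>0$. This proves (i).

*Step 2: the probability of $A$.* Let $O$ be the event that $|u_k|\le c_2h^{-1}\omega^{-d(k,B)}$ for all $k\notin B$. By (B.2), we can choose $c_2>0$ so that $hb_j\le\tau/4$ on $O$. Then $\sigma_j\le\tau$ on $O$ for all $j\in B$.

For $t\ge c_2$, Assumption 1 and Markov's inequality give $P(|u_k|\le t)\ge\max\{c,1-C/t\}$, and hence $P(|u_k|\le t)\ge e^{-C/t}$ with a larger $C$. Conditioning on $O$ does not increase $E|u_k|$. By independence and (B.2),
$$
P(O)\ge e^{-Ch|\partial B|},\qquad E\Bigl[\sum_{j\in B}\sigma_j\Bigm|O\Bigr]\le Ch\varepsilon|B| .
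$$

Condition on values of $(u_k)_{k\notin B}$ in $O$. The $z_j$ are then independent, with
$$
P(z_j>0)\ge\tfrac12e^{-4L\sigma_j},\qquad P(z_j>\tau)\ge\tfrac14,\qquad P(-\tau h/2<z_j\le0)\ge\frac{\tau h}{2L}.
$$
Each center is thus exceptional with probability at least $ch$. This event is disjoint from the event that $z>0$ on its star, so it raises the probability of the requirement on that star by a factor of at least $1+ch$. The conditional probability of $A$ is therefore at least
$$
2^{-|B|}\exp\Bigl(ch|B|-4L\sum_{j\in B}\sigma_j\Bigr).
$$
Jensen's inequality, conditional on $O$, now yields
$$
P(A)\ge2^{-|B|}\exp\{(c-C\varepsilon)h|B|\}. \tag{B.3}
$$

*Step 3: the event $D$.* Put $a_j=K_1\varepsilon+b_j$. Let $D=D(B,h)$ be the event that

- $u_j>-2ha_j$ for all $j\in B$, and
- $u_i>h\tau$ for every center $i$ such that $u_k>\tau+a_k$ for all $k\in N_i$.

Assume the hypothesis of (ii). Let $\tilde y=(I-\lambda_0M)^{-1}u$, so that $v=M\tilde y$. Let $\Lambda$ have diagonal elements $\lambda_0+\delta$ on $B$ and $\lambda_0$ elsewhere. The vector $f=(I-\Lambda M)\tilde y$ satisfies $f_j=u_j-\delta v_j>-\varepsilon$ on $B$ and $f_k=u_k$ off $B$. Since $v=G_\Lambda f$, (B.1) gives
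$$
v_j\ge-\frac{\varepsilon}{1-\rho}-b_j=\varepsilon-a_j,\qquad j\in B .
$$
Hence $u_j>\delta(v_j-\varepsilon)\ge-2ha_j$.

Next, suppose $u_k>\tau+a_k$ for all neighbors $k$ of a center $i$. For these $k$ we have $\tilde y_k=u_k+\lambda_0v_k>\tau+\varepsilon$. Thus $v_i-\varepsilon>\tau$, and so $u_i>h\tau$. This proves (ii).

*Step 4: the probability of $D$.* Condition on arbitrary values of $(u_k)_{k\notin B}$. Then
$$
P(u_j>-2ha_j)\le\tfrac12\bigl(1+\min\{1,4Lha_j\}\bigr)\le\tfrac12\exp\bigl(Ch\varepsilon+C\min\{1,hb_j\}\bigr).
$$
Call a center $i$ *clean* if $b_k\le\tau/2$, and hence $a_k\le\tau$, for all $k\in N_i$. For a clean center, consider the event that $0<u_i\le h\tau$ and $u_k>2\tau$ on $N_i$. It has probability at least $ch$. It satisfies the first requirement of $D$ on the star and violates the second. Each clean center therefore reduces the probability by a factor of $1-ch$ or smaller.

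The number of centers that are not clean is at most $\sum_{j\in B}1\{b_j>\tau/2\}$, and $h\,1\{b_j>\tau/2\}\le C\min\{1,hb_j\}$. The conditional probability of $D$ is thus at most
$$
2^{-|B|}\exp\Bigl(-(c-C\varepsilon)h|B|+C\sum_{j\in B}\min\{1,hb_j\}\Bigr).
$$
The last term in the exponent is at most $\sum_{k\notin B}Y_k$, where the variables
$$
Y_k=C\sum_{j\in B}\min\{1,K_0h\rho^{d(j,k)}|u_k|\}
$$
are independent. From $\min\{1,x\}\le\min\{x,\sqrt x\}$ and (B.2),
$$
Y_k\le Ch|u_k|\sum_{j\in B}\rho^{d(j,k)},\qquad Y_k\le C|u_k|^{1/2}.
$$
Assumption 3(iii) then gives
$$
Ee^{Y_k}\le1+E[Y_ke^{Y_k}]\le\exp\Bigl(Ch\sum_{j\in B}\rho^{d(j,k)}\Bigr).
$$
Multiplying over $k\notin B$ and using (B.2), we obtain
$$
P(D)\le2^{-|B|}\exp\{-(c-C\varepsilon)h|B|\}. \tag{B.4}
$$
Finally, choose $\varepsilon$ so that $C\varepsilon\le c/2$ in (B.3) and (B.4). Both events are anchored at $B$ by construction. ∎

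## C Appendix: Proofs

### C.1 Results for Groups

**Proof of Proposition 1.** Fix a group of size $k$ and restrict all vectors to it. Let $t=1/(4Lk)$ and $\delta\in(0,1)$. Let $F_i$ be the event that $u_j>t$ for all $j\ne i$, and define
$$
\begin{aligned}
A_g(\delta)&=\{u>0\}\cup\bigcup_i\bigl(F_i\cap\{-\delta t<u_i\le0\}\bigr),\\
D_g(\delta)&=\{u>0\}\setminus\bigcup_i\bigl(F_i\cap\{0<u_i\le\delta t\}\bigr).
\end{aligned}
$$
In each union the $k$ events are disjoint, and each has probability at least
$$
\frac{\delta t}{L}\Bigl(\frac12-Lt\Bigr)^{k-1}\ge\frac{\delta\,2^{-k}}{4L^2k}.
$$
Therefore
$$
P(A_g(\delta))\ge2^{-k}\Bigl(1+\frac{\delta}{4L^2}\Bigr),\qquad P(D_g(\delta))\le2^{-k}\Bigl(1-\frac{\delta}{4L^2}\Bigr). \tag{C.1}
$$

Put $z=y-s_0\mathbf 1=(I-\lambda_0M)^{-1}u$. First let $\delta\le\lambda_0$. We show that $r(\lambda_0-\delta,s_0)=u+\delta Mz$ is positive on $A_g(\delta)$. This is clear if $u>0$. On $F_i\cap\{-\delta t<u_i\le0\}$, let $z^\circ=t(\mathbf 1-e_i)$. The $i$-th element of $(I-\lambda_0M)z^\circ$ is $-\lambda_0t<u_i$, and every other element is at most $t<u_j$. Hence $z\ge z^\circ$. It follows that $Mz\ge0$ and $(Mz)_i\ge t$, so $u+\delta Mz>0$.

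Next let $\lambda_0+\delta\le\rho$ and suppose $r(\lambda_0+\delta,s_0)>0$. Then $z>0$, so $u>\delta Mz>0$ and $z=u+\lambda_0Mz\ge u$. On $F_i$ this gives $u_i>\delta t$. Thus $D_g(\delta)$ occurs.

We have shown that, for every admissible $M$,
$$
T^+(\lambda_0-\delta,s_0)\ge\sum_g1_{A_g(\delta)},\qquad T^+(\lambda_0+\delta,s_0)\le\sum_g1_{D_g(\delta)}. \tag{C.2}
$$
The same bounds hold for $T^-$, with the events defined from $-u$. By Lemma 1, moving from $s_0$ to any $s$ weakly increases one of the two counts and weakly decreases the other. Use the former if $\lambda<\lambda_0$ and the latter if $\lambda>\lambda_0$, and take expectations. ∎

The next two proofs use the following construction. Suppose each $w_i$ lies between the smallest and the largest of the $y_j$, $j\in N_i$. Splitting the weight of row $i$ between those two units, with ties broken by index, gives an admissible matrix $M[y,w]$. It is a measurable function of $(y,w)$ and satisfies $M[y,w]\,y=w$.

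**Proof of Theorem 1.** *Upper bounds.* Let $a=\delta/(4L^2)$, where we may assume $\delta<1$. If $\hat\lambda<\lambda_0-\delta$, then $T(\lambda_0-\delta)<\nu$. By (3), (C.1) and (C.2), one of two sums of independent indicators, each with mean $\bar\nu\ge(1+a)\nu$, is then below $\nu$. By Chernoff's bound, each such event has probability at most
$$
\exp\{-(\bar\nu-\nu)^2/(2\bar\nu)\}\le e^{-a^2\nu/4}.
$$
If $\hat\lambda>\lambda_0+\delta$, then $T(\lambda_0+\delta)\ge\nu$. One of two such sums, now with mean at most $(1-a)\nu$, is then at least $\nu$. By Bernstein's inequality, each such event has probability at most $e^{-a^2\nu/2}$. This proves (i). Integrating the tail bound, and using $|\hat\lambda-\lambda_0|\le1$, gives the upper bound in (ii).

*Lower bound.* Let $\alpha_0=0$ and $u\sim N(0,I)$. In a group of size $k$, let $w_i(y)$ be the point of $[\min_{j\ne i}y_j,\max_{j\ne i}y_j]$ closest to zero. The map $w$ is 1-Lipschitz in the maximum norm. For $\lambda\in[0,\rho]$, the map $y\mapsto y-\lambda w(y)$ is therefore a bi-Lipschitz bijection of $\mathbb R^k$. Given $u$, let $y$ solve $u=y-\lambda w(y)$ and set $M=M[y,w(y)]$. This defines an element of $\mathcal P$ with $\lambda_0=\lambda$.

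The matrix $M$ is a function of $y$ that does not involve $\lambda$. So only the density of $y$ matters, and it is
$$
p_\lambda(y)=\phi_k(y-\lambda w(y))\,\det\bigl(I-\lambda\,\partial w/\partial y'\bigr),
$$
where $\phi_k$ is the standard normal density. We claim that the score $\dot\ell=\partial\log p_\lambda/\partial\lambda$ satisfies
$$
E_\lambda\dot\ell^{\,2}\le C2^{-k}\qquad\text{for all }\lambda\in[0,\rho]. \tag{C.3}
$$
For $k=2$ we have $w=(y_2,y_1)'$ and $|\dot\ell|\le C(1+|u|^2)$, so (C.3) holds. For $k\ge3$, put $\underline u_i=\min_{j\ne i}u_j$ and $U_i=\sum_{j\ne i}u_j$. Up to a null set and a change of sign, there are three cases.

- *Each sign occurs at least twice in $y$.* Then $w=0$ near $y$, and $\dot\ell=0$.
- *Only $y_i$ is negative.* Then $w_j=0$ and $u_j=y_j>0$ for $j\ne i$, while $w_i=\underline u_i$. The determinant is one, and $\dot\ell=u_i\underline u_i$.
- *All elements are positive.* Let $y_i$ be the smallest and $y_{(2)}$ the second smallest. Then $w_i=y_{(2)}$ and $w_j=y_i$ for $j\ne i$. The determinant is $1-\lambda^2$, so $\dot\ell=u'w-2\lambda/(1-\lambda^2)$. We have $\underline u_i\ge(1-\rho)y_{(2)}>0$ and $|u_i|\le y_{(2)}$. Hence $|u_i|\le\underline u_i/(1-\rho)$ and $|\dot\ell|\le C(1+\underline u_iU_i)$.

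In the last two cases $\underline u_i>0$, an event of probability $2^{1-k}$. Integrating out $u_i$ and summing over $i$ gives
$$
E_\lambda\dot\ell^{\,2}\le Ck2^{-k}\,E\bigl[\underline u_1^2+\underline u_1+\underline u_1^3U_1^2\bigm|\underline u_1>0\bigr].
$$
Given $\underline u_1>0$, the variables $u_2,\dots,u_k$ are independent and half-normal. The conditional probability that $\underline u_1>t$ is at most $e^{-c(k-1)t}$, so the $j$-th conditional moment of $\underline u_1$ is $O(k^{-j})$. The fourth conditional moment of $U_1$ is $O(k^4)$. By the Cauchy–Schwarz inequality, the conditional expectation above is $O(1/k)$. This proves (C.3).

For almost every $y$, $\sqrt{p_\lambda(y)}$ is continuously differentiable in $\lambda$. Hence, for $\delta\le\rho$,
$$
\int(\sqrt{p_\delta}-\sqrt{p_0})^2\le\frac\delta4\int_0^\delta E_\lambda\dot\ell^{\,2}\,d\lambda\le C\delta^22^{-k}.
$$
Apply the construction independently in each group. Squared Hellinger distance is subadditive over products, so for the full sample it is at most $C\delta^2\nu$. With $\delta=c(1+\nu)^{-1/2}$ and $c$ small, the total variation distance is at most $1/2$. By Le Cam's two-point argument (Tsybakov, 2009, Chapter 2), any estimator then errs by at least $\delta/2$ with probability at least $1/4$ under one of the two distributions. Its maximal risk is at least $\delta^2/16$. ∎

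**Proof of Proposition 2.** Work within one group, and write $a=\alpha_0\mathbf 1+X\beta_0$. Let $F$ be the event that at least two $u_j$ exceed $L+2$ and at least two are below $-L-2$. Then $P(F^c)\le Ce^{-ck}$.

On $F^c$ use equal weights. The resulting peer average $w^\circ$ satisfies $\|w^\circ\|_\infty\le(L+\|u\|_\infty)/(1-\rho)$. On $F$, any $w\in[-1,1]^k$ is attainable as the peer average. Indeed, $y=\lambda_0w+a+u$ has two elements above $1$ and two below $-1$, and it solves the model with $M=M[y,w]$. On $F$ we take
$$
w=b+H\operatorname{sign}(u)+\Gamma\chi,
$$
where $\chi$ is a vector of independent random signs, independent of $u$, and $b,H,\Gamma$ are nonrandom.

By symmetry, $E[1_Fu]=E[1_F\operatorname{sign}(u)]=0$. The conditions $Ew=0$ and $E[wu']=0$ therefore read
$$
P(F)\,b=-E[1_{F^c}w^\circ],\qquad H\,E[1_F\operatorname{sign}(u)u']=-E[1_{F^c}w^\circ u'].
$$
By the Cauchy–Schwarz inequality, the right sides have norms exponentially small in $k$. So does $E[1_F\operatorname{sign}(u)u']-\sqrt{2/\pi}\,I$. For large $k$ the equations thus have solutions $b$ and $H$ of exponentially small norm.

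With these solutions, $E[ww']=P(F)\Gamma\Gamma'+\Omega$, where $\Omega$ is symmetric, does not depend on $\Gamma$, and has exponentially small norm. Put
$$
\Gamma=\bigl[(I/(4k)-\Omega)/P(F)\bigr]^{1/2}.
$$
Then $\sqrt k\,\|\Gamma\|\to1/2$, so $\|w\|_\infty\le1$ on $F$ for large $k$, as required.

We now have $Ew=0$, $E[wu']=0$ and $E[ww']=I/(4k)$. Hence $u(\lambda)=u+(\lambda_0-\lambda)w$ has mean zero and a diagonal covariance matrix for every $\lambda$, which proves the first claim.

If $\lambda_0=0$, then $y$ does not depend on $M$. Let each unit independently draw one peer with probabilities $m_{ij}$. This leaves $Ew$, $E[wu']$ and the off-diagonal elements of $E[ww']$ unchanged. ∎

### C.2 Results for the General Model

**Proof of Lemma 2.** Let $B_s$ be the ball of radius $s$ around a given unit, so that $\partial B_s\subset B_s\setminus B_{s-1}$. If $|\partial B_s|>\eta|B_s|$ for all $1\le s\le\bar s$, then $|B_{\bar s}|\ge(1-\eta)^{-\bar s}$. This contradicts Assumption 3(i) for some $\bar s$ depending only on $\eta$ and $L$. Every unit is therefore the center of a ball $B$ of radius at most $\bar s$ with $|\partial B|\le\eta|B|$.

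Take a maximal set of units at mutual distance greater than $2(\bar s+1/\eta)$. It contains at least a fixed fraction of all units. The balls of radius $\bar s+1/\eta$ around these units are disjoint and of bounded size. Independently, and with probability bounded away from zero, each of these units is thus the center of an $\eta$-block of bounded size. The same holds for membership in any given $I_{qq'}$. Chebyshev's inequality completes the proof. ∎

**Proof of Theorem 2.** The constants $c,C$ may now also depend on $\xi_0,\dots,\xi_p$. Fix $\theta\ne\theta_0$ in $\Theta$. Write $\theta_0-\theta=(\delta,\delta_\alpha,\delta_\beta',\delta_\gamma')'$ and $\Delta=|\theta-\theta_0|/(7L)\le1$. With $w=My$,
$$
r(\theta)=u+\delta w+\delta_\alpha\mathbf 1+X\delta_\beta+MX\delta_\gamma,\qquad w=G(\alpha_0\mathbf 1+X\beta_0+MX\gamma_0)+v. \tag{C.4}
$$
We distinguish two cases by means of a small constant $\kappa\le1/2$, which is chosen before $\eta_0$. Let $\mathcal H=\{1,\frac12,\frac14,\dots\}$.

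*Case 1: $|\delta|\le\kappa\Delta$.* Put $c_{qq'}=\delta_\alpha+\xi_q'\delta_\beta+\xi_{q'}'\delta_\gamma$. By affine independence, the linear map from $(\delta_\alpha,\delta_\beta,\delta_\gamma)$ to $(c_{qq'})$ is injective. So some pair satisfies $|c_{qq'}|\ge4c_3\Delta$, for a constant $c_3\in(0,1/L]$. Suppose $c_{qq'}>0$. Otherwise apply the argument to $-r$ and $-u$.

By (B.1), $|w_i|\le C+K_0|u_i|+b_i$, where $b_i$ refers to the set $B=\{i\}$. Choose $h\in\mathcal H$ with $h\le\Delta\le2h$. For $i\in I_{qq'}$ and for $\kappa$ and $\eta$ small enough,
$$
\begin{aligned}
r_i(\theta)&\ge u_i-\kappa K_0|u_i|+\Delta(4c_3-C\eta-C\kappa-\kappa b_i)\\
&\ge u_i-\tfrac12|u_i|+h(3c_3-2\kappa b_i).
\end{aligned}
$$
Considering each sign of $u_i$ shows that the last expression is positive on
$$
E_i=\{u_i>h(4\kappa b_i-c_3)\}.
$$
This event is anchored at $\{i\}$. Since $b_i$ is independent of $u_i$,
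$$
P(E_i)\ge\frac12+\frac{c_3h}{L}-4L\kappa h\,Eb_i\ge\frac12+\frac{c_3h}{2L}
$$
for $\kappa$ small enough. This fixes $\kappa$. We conclude that
$$
\sqrt n\,\bar m_{qq'}(\theta)\ge\sum_{i\in I_{qq'}}\bigl(1_{E_i}-\tfrac12\bigr).
$$

*Case 2: $|\delta|>\kappa\Delta$.* Put $s_0=(\alpha_0+\xi_0'(\beta_0+\gamma_0))/(1-\lambda_0)$ and
$$
f=(X-\mathbf 1\xi_0')\beta_0+M(X-\mathbf 1\xi_0')\gamma_0 .
$$
Then $w=s_0\mathbf 1+Gf+v$. Let $B\in\mathcal B$. We have $|f_k|\le C$ for all $k$, and $|f_k|\le2L\eta$ if $d(k,B)\le1/\eta-1$. By (B.1), $|(Gf)_j|\le C\eta+C\rho^{1/\eta}\le C\eta$ for $j\in B$.

Let $c_*=\delta s_0+\delta_\alpha+\xi_0'(\delta_\beta+\delta_\gamma)$, which is nonrandom and common to all blocks. By (C.4), for $j\in B$,
$$
|r_j(\theta)-u_j-\delta v_j-c_*|\le C\eta\Delta\le\varepsilon|\delta|,
$$
where $\varepsilon$ is the constant of Proposition 3 and we take $\eta_0\le\min\{\varepsilon,\kappa\varepsilon/C\}$. Choose $h\in\mathcal H$ with $h\le|\delta|\le2h$.

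If $\delta>0$ and $c_*\ge0$, then $r_j(\theta)\ge u_j+\delta(v_j-\varepsilon)$. Proposition 3(i) gives
$$
\sqrt n\,\bar m_+(\theta)\ge\sum_{B\in\mathcal B}\bigl(1_{A(B,h)}-2^{-|B|}\bigr).
$$
If $\delta<0$ and $c_*\le0$, then $r_j(\theta)\le u_j-|\delta|(v_j-\varepsilon)$ and $\lambda_0+|\delta|=\lambda\le\rho$. Proposition 3(ii) gives
$$
-\sqrt n\,\bar m_+(\theta)\ge\sum_{B\in\mathcal B}\bigl(2^{-|B|}-1_{D(B,h)}\bigr).
$$
If $\delta c_*<0$, replace $(r,u,v,c_*)$ by $(-r,-u,-v,-c_*)$. This yields the same bounds for $\bar m_-$.

*Conclusion.* For each $h\in\mathcal H$, the right sides of these bounds form a list of at most $2(p+1)^2+4$ random variables $Z_l(h)$. They depend on neither $M$ nor $\theta$. By Assumption 4, the probability bounds above and Lemma B.1,
$$
EZ_l(h)\ge c'nh,\qquad \operatorname{Var}Z_l(h)\le Cn,\qquad\text{where }c'=c\,\pi2^{-1/\pi}.
$$
For every $\theta\ne\theta_0$ we have found a nonrandom index $l$, a value $h\ge\kappa\Delta/2$, and a component of $\pm\sqrt n\,\bar m(\theta)$ that is at least $Z_l(h)$ in every realization. Taking expectations proves the inequality in (i). The equality in (i) follows from Assumption 1.

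By Chebyshev's inequality, $P(Z_l(h)<c'nh/2)\le C/(c'^2nh^2)$. Sum this over $l$ and over all $h\in\mathcal H$ with $h\ge\kappa t/(14L\sqrt n)$. The series is geometric, so the sum is at most $C_1/t^2$. Outside these events, every $\theta$ with $\sqrt n\,|\theta-\theta_0|\ge t$ satisfies
$$
Q(\theta)\ge c'\sqrt n\,h/2\ge c_1\sqrt n\,|\theta-\theta_0|,\qquad c_1=c'\kappa/(28L).
$$
This proves (ii).

Each component of $\bar m(\theta_0)$ has mean zero and variance at most one, so
$$
EQ(\theta_0)^2\le(p+1)^2+2. \tag{C.5}
$$
On the event in (ii), $\sqrt n\,|\hat\theta-\theta_0|\ge t$ implies $Q(\theta_0)\ge Q(\hat\theta)\ge c_1t$. Markov's inequality gives (iii) after enlarging $C_1$. ∎

**Proof of Theorem 3.** Coverage holds by the definition of $q_\epsilon$. By (C.5), $q_\epsilon^2\le((p+1)^2+2)/\epsilon$. Choose $C_2$ so that $t\ge C_2/\sqrt\epsilon$ implies $c_1t>q_\epsilon$. On the event in Theorem 2(ii), no $\theta$ with $\sqrt n\,|\theta-\theta_0|\ge t$ then belongs to $CS$. ∎
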